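\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\bO}{{\bar\Omega}}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title{A short proof of the existence criterion for the nonlocal refuge model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the nonlocal logistic equation
$$\int_\Om K(x,y)u(y)\,dy-\int_\Om K(y,x)u(x)\,dy+a_0u+\lambda a_1u-\beta u^p=0\quad\text{in}\quad\Om,$$
where $\Om\subset\R^n$ is bounded and open, $K$ need not be symmetric, and $\beta\ge0$ may vanish on a set $\om$, the refuge. A theorem of Coville says that a positive bounded solution exists, and is then unique, exactly when the generalised principal eigenvalue of the linear part is negative on $\Om$ and positive on $\om$. We give a short elementary proof that works directly from the definition of this eigenvalue. It needs no eigenfunction, no subsolution, and no approximation of the coefficients or of the refuge, which can be any proper closed subset of $\bO$.
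\end{abstract}

\maketitle

\section{Introduction}

This note concerns the positive bounded solutions of
\begin{equation}\label{eq}
\int_\Om K(x,y)u(y)\,dy-k(x)u+a_0(x)u+\lambda a_1(x)u-\beta(x)u^p=0\quad\text{in}\quad\Om,
\end{equation}
with $\Om$ a bounded open subset of $\R^n$, $k(x):=\int_\Om K(y,x)\,dy$, $\lambda\in\R$ and $p>1$. They are the equilibria of a population whose members jump from $y$ to $x$ at rate $K(x,y)$ and whose growth rate $a_0$ is modified by a control $\lambda a_1$. Competition is absent in the refuge
$$\om:=\{x\in\bO\,|\,\beta(x)=0\}.$$

When dispersal is described by an elliptic operator, it is classical that a positive equilibrium exists if and only if the principal eigenvalue of the linear part is negative on the habitat and positive on the refuge \cite{FKLM,Ou}. For nonlocal dispersal, the problem without a refuge is treated in \cite{BZ,C10}, and Garc\'ia-Meli\'an and Rossi \cite{GR} obtained the two-sided criterion for symmetric convolution kernels. Coville \cite{C13} extended it to general kernels and coefficients, for which a principal eigenfunction may not exist. Our purpose is to give a simpler proof of this last result.

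We assume that
\begin{gather}
a_0,a_1,\beta\in C(\bO),\qquad \beta\ge0,\quad\beta\not\equiv0,\label{h1}\\
K\in C(\R^n\times\R^n),\qquad K\ge0,\qquad K(x,x)>0\ \text{ for all }x\in\bO.\label{h2}
\end{gather}
Call a nonempty compact set $A\subset\bO$ \emph{autonomous} if it receives no immigrants, that is, if $K=0$ on $A\times(\bO\setminus A)$. Until Section \ref{s-hyp} we also assume that
\begin{equation}\label{h3}
\bO\ \text{ is the only autonomous set.}
\end{equation}
By \eqref{h2} an autonomous set is relatively open in $\bO$, so \eqref{h3} is automatic when $\Om$ is connected.

For a compact set $E\subset\bO$ and $x\in E$, let
$$\cL_E[\phi](x):=\int_{E\cap\Om}K(x,y)\phi(y)\,dy-k(x)\phi(x),$$
and write $\cL_\Om$ for $\cL_\bO$. The generalised principal eigenvalue of \cite{C10,C13}, modelled on that of \cite{BNV}, is
\begin{equation}\label{mup}
\mu_p(\cL_E+a):=\sup\{\mu\in\R\,|\,\exists\,\phi\in C(E)\text{ with }\phi>0\text{ and }\cL_E[\phi]+(a+\mu)\phi\le0\text{ on }E\}.
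\end{equation}
It equals $+\infty$ when $E$ is empty. The result is the following.

\begin{theorem}[Coville {\cite[Theorem 1.1]{C13}}]\label{thm}
Under \eqref{h1}--\eqref{h3}, equation \eqref{eq} has a positive bounded continuous solution if and only if
$$\mu_p(\cL_\Om+a_0+\lambda a_1)<0<\mu_p(\cL_\om+a_0+\lambda a_1).$$
There is at most one such solution.
\end{theorem}

The wording differs from that of \cite{C13} in two respects. First, we have written out conditions that are used there without being listed: $p>1$, continuity of the coefficients up to the boundary, $\beta\not\equiv0$, and \eqref{h3}, which enters through the strong maximum principle. Second, \cite{C13} replaces \eqref{mup} by a convention when $\om$ has empty interior. In the form used in \cite[Section 5]{C13}, it reads $\mu_p(\cL_\om+a)=-\sup_\om(a-k)$. This is exactly what \eqref{mup} gives when $\om\cap\Om$ is a null set, so that case is contained in Theorem \ref{thm}. For a nowhere dense refuge of positive measure the convention can give a false criterion, and \eqref{mup} must be kept. Section \ref{s-hyp} contains the counterexamples.

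The proof in \cite{C13} relies on principal eigenfunctions. Necessity uses a criterion for their existence and an eigenfunction of the adjoint operator. For sufficiency, the potential is perturbed until an eigenfunction exists and the refuge is enlarged. The eigenvalue is shown to vary continuously in this process, and the eigenfunction is glued to a constant to give a supersolution. The subsolution, the regularity and the uniqueness come from \cite{BZ,C10}.

Later work supplies further tools. Characterisations of $\mu_p$ by subsolutions and results on its dependence on the domain are given in \cite{BCV,WZ}, and strict comparison results in \cite{WZ}. These again rest on approximation by operators that have an eigenfunction. Sub- and supersolutions for symmetric kernels on measure spaces are studied in \cite{CMS}, where the strong maximum principle is characterised by a connectivity condition akin to \eqref{h3}. In an abstract setting, Lins \cite[Theorem 4.1]{Li} characterises the condensing, order-preserving, subhomogeneous maps whose fixed point set is nonempty and bounded in Thompson's metric. They are those with a strict subsolution and a strict supersolution, which would still have to be constructed here.

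Our proof replaces the spectral theory by three observations.
\begin{itemize}
\item If $u$ is a solution, both strict inequalities can be read off from the two functions $Cu\pm h$, where $h$ is an explicit Neumann series.
\item If $\phi$ is a test function showing that $\mu_p(\cL_\om+a_0+\lambda a_1)>0$, then $C\phi e^{-N\beta}$ is a supersolution for suitable constants $N$ and $C$.
\item The iterates of a supersolution are themselves test functions in \eqref{mup}. They cannot tend to zero when the eigenvalue on $\Om$ is negative, so no subsolution is needed.
\end{itemize}
The underlying devices are not new. Monotone iteration and the scaling proof of uniqueness go back at least to Krasnosel'skii \cite{Kr}, and positivity of a Neumann series is a standard form of irreducibility. Recovering $u(x)$ from the integral term is the usual way to get continuity in nonlocal problems (cf.\ \cite{BZ}). Small positive solutions are commonly used as test functions for a principal eigenvalue, as in \cite{HR}. What we contribute is the way these devices are combined. The only theorems we quote are Tietze's extension theorem, Dini's theorem and dominated convergence.

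Section \ref{s-pre} collects three elementary propositions, and Section \ref{s-iff} proves Theorem \ref{thm}. Section \ref{s-hyp}, which the proof does not use, discusses the assumptions and gives the criterion without \eqref{h3}.

\section{Preliminaries}\label{s-pre}

We fix $a:=a_0+\lambda a_1$ and set
$$b:=a-k,\qquad \cK[v](x):=\int_\Om K(x,y)v(y)\,dy,\qquad \cM_E:=\cL_E+a,\qquad \cM:=\cM_\bO=\cK+b.$$
Equation \eqref{eq} becomes
\begin{equation}\label{eqM}
\cM[u]=\beta u^p\quad\text{in}\quad\Om.
\end{equation}
Let $P$ be the set of functions that are continuous and positive on $\bO$. If $v$ is bounded and measurable on $\Om$, then $\cK[v]\in C(\bO)$. If moreover $v>0$ in $\Om$, then $\cK[v]\in P$ by \eqref{h2}.

We begin with the strong maximum principle and a compactness remark.

\begin{proposition}\label{p-basic}
\begin{itemize}
\item[(i)] Let $w\in C(\bO)$ be nonnegative, with $\cK[w]=0$ at every zero of $w$. Then $w\in P$ or $w\equiv0$.
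\item[(ii)] Let $v\in P$, and let $f\in C(\bO)$ be negative on $\om$. Then $f<C\beta v^p$ on $\bO$ for all large $C$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) If $w(x)=0$, the continuous nonnegative function $K(x,\cdot)w$ has zero integral over $\Om$, so it vanishes on $\bO$. The zero set of $w$ is therefore empty or autonomous, and \eqref{h3} applies.

(ii) The relatively open sets $\{f<C\beta v^p\}$ increase with $C$ and cover the compact set $\bO$.
\end{proof}

Next we solve \eqref{eqM} for $u(x)$ in terms of $\cK[u](x)$.

\begin{proposition}\label{p-root}
Suppose that $b<0$ on $\om$. There is a continuous function $G:\bO\times[0,\infty)\to[0,\infty)$ such that $G(x,t)$ is nondecreasing in $t$, positive for $t>0$, and
\begin{equation}\label{sign}
\sgn\big(s-G(x,t)\big)=\sgn\big(\beta(x)s^p-b(x)s-t\big)\quad\text{for all }s>0.
\end{equation}
\end{proposition}

\begin{proof}
The function $s\mapsto\beta(x)s^{p-1}-b(x)-t/s$ on $(0,\infty)$ is positive for large $s$, because $\beta(x)>0$ or $b(x)<0$. It is strictly increasing unless $\beta(x)=t=0$, when it is a positive constant. Let $G(x,t)$ be its zero if it has one, as it does when $t>0$, and let $G(x,t)=0$ otherwise. Then \eqref{sign} holds. By \eqref{sign}, $G$ is nondecreasing in $t$, and the sets $\{G<s\}$ and $\{G>s\}$ are relatively open for every $s>0$. Since $G\ge0$, this means that $G$ is continuous.
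\end{proof}

When $b<0$ on $\om$, we define, for bounded measurable $v\ge0$,
$$\cT[v](x):=G\big(x,\cK[v](x)\big).$$
The map $\cT$ preserves order, takes values in $C(\bO)$, and sends functions that are positive in $\Om$ into $P$. By \eqref{sign}, at any point where $v>0$,
\begin{equation}\label{equiv}
\cT[v]\le v\iff\cM[v]\le\beta v^p,\qquad\qquad \cT[v]=v\iff\cM[v]=\beta v^p.
\end{equation}

\begin{proposition}\label{p-reg}
A bounded measurable solution $u:\Om\to(0,\infty)$ of \eqref{eqM} extends to an element of $P$ that solves the equation on $\bO$.
\end{proposition}

\begin{proof}
With $m:=\sup_\Om u$, we have in $\Om$
$$\beta m^{p-1}-b\ \ge\ \beta u^{p-1}-b\ =\ \frac{\cK[u]}{u}\ \ge\ \frac{\min_\bO\cK[u]}{m}\ >\ 0.$$
By continuity $\beta m^{p-1}-b>0$ on $\bO$, so $b<0$ on $\om$. By \eqref{equiv}, $u$ agrees in $\Om$ with $\cT[u]\in P$. The equation extends to $\bO$ by continuity.
\end{proof}

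\section{The optimal existence criterion}\label{s-iff}

By Proposition \ref{p-reg}, Theorem \ref{thm} amounts to the following statement.

\begin{theorem}\label{thm2}
Under \eqref{h1}--\eqref{h3}, equation \eqref{eqM} has at most one solution in $P$. It has one if and only if
\begin{equation}\label{cond}
\mu_p(\cM)<0<\mu_p(\cM_\om).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Necessity.} Let $u\in P$ be a solution. Fix $\sigma>\|\cK\|+\|b\|_\infty$, where $\|\cK\|$ is the operator norm on $C(\bO)$, and set
$$h:=\sum_{j\ge0}\sigma^{-j}\cK^j[\beta]\in C(\bO).$$
Then $h\ge\beta$ and $\cK[h]=\sigma(h-\beta)$. Thus $h\not\equiv0$, and both $\beta$ and $\cK[h]$ vanish at every zero of $h$. Proposition \ref{p-basic}(i) gives $h\in P$, so
$$\cM[h]=(\sigma+b)h>0\quad\text{on }\om.$$
By Proposition \ref{p-basic}(ii) with $f=-\cM[h]$, we can fix $C$ so large that $Cu-h\in P$ and
\begin{equation}\label{plus}
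\cM[Cu+h]=C\beta u^p+\cM[h]>0\quad\text{on }\bO.
\end{equation}
Since $Cu-h$ is positive and $\cM[u]=0$ on $\om$, we also have
\begin{equation}\label{minus}
\cM_\om[Cu-h]\le\cM[Cu-h]=-\cM[h]<0\quad\text{on }\om.
\end{equation}
As $\om$ is compact, \eqref{minus} shows that $Cu-h$ is admissible in \eqref{mup} for some $\mu>0$. Hence $\mu_p(\cM_\om)>0$.

By \eqref{plus}, the function $v:=Cu+h$ satisfies $\cM[v]\ge\eta v$ for some $\eta>0$. Let $\phi\in P$ satisfy $\cM[\phi]+\mu\phi\le0$, and scale it so that $\phi\ge v$ with equality at some $x_0\in\bO$. Then
$$\eta v(x_0)\le\cM[v](x_0)\le\cM[\phi](x_0)\le-\mu v(x_0).$$
Hence $\mu_p(\cM)\le-\eta<0$.

\medskip
\emph{Uniqueness.} Let $u,v\in P$ be solutions, and suppose that $\tau:=\max_\bO(u/v)>1$. The function $w:=\tau v-u$ is nonnegative and has a zero. At each of its zeros,
$$0\le\cK[w]=\cM[w]=(\tau-\tau^p)\beta v^p\le0,$$
so $\cK[w]$ and $\beta$ vanish there. Proposition \ref{p-basic}(i) gives $w\equiv0$, and then $\beta\equiv0$, contrary to \eqref{h1}. Thus $u\le v$, and $u=v$ by symmetry.

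\medskip
\emph{Existence.} Assume \eqref{cond}. We use the following fact, proved below.

\begin{claim}\label{claim}
If $\mu_p(\cM_\om)>0$, then $b<0$ on $\om$ and there is $u_0\in P$ with $\cM[u_0]\le\beta u_0^p$ on $\bO$.
\end{claim}

Define $u_{j+1}:=\cT[u_j]\in P$. By \eqref{equiv} we have $u_1\le u_0$. Since $\cT$ preserves order, the sequence $(u_j)$ decreases pointwise to some $u\ge0$. Dominated convergence and the continuity of $G$ give $u=\cT[u]$. In particular $u$ is continuous, and the convergence is uniform by Dini's theorem.

Since $\cT[u_j]\le u_j$, \eqref{equiv} gives $\cM[u_j]\le\beta u_j^p$. Taking $u_j$ as a test function in \eqref{mup}, we get
\begin{equation}\label{lower}
\max_\bO\,\beta u_j^{p-1}\ \ge\ -\mu_p(\cM)\ >\ 0\quad\text{for all }j.
\end{equation}
Therefore $u\not\equiv0$. At a zero of $u=\cT[u]$ we have $\cK[u]=0$, because $G(x,t)>0$ for $t>0$. So $u\in P$ by Proposition \ref{p-basic}(i), and $u$ solves \eqref{eqM} by \eqref{equiv}.
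\end{proof}

\begin{proof}[Proof of Claim \ref{claim}]
If $\om$ is empty, a large constant will do. Otherwise \eqref{mup} provides a positive $\phi\in C(\om)$ and $\delta>0$ with $\cM_\om[\phi]\le-\delta$ on $\om$. As $b\phi\le\cM_\om[\phi]$, we have $b<0$ on $\om$. By Tietze's theorem, extend $\phi$ continuously to $\bO$ with values in $[\min_\om\phi,\max_\om\phi]$, and set
$$\psi:=\phi\,e^{-N\beta}\in P.$$
Then $\psi=\phi$ on $\om$, so for $x\in\om$
$$\cM[\psi](x)=\cM_\om[\phi](x)+\int_{\Om\setminus\om}K(x,y)\psi(y)\,dy\le-\delta+\Big(\max_{\bO\times\bO}K\Big)\int_{\Om\setminus\om}\phi\,e^{-N\beta}\,dy.$$
The last integral tends to $0$ as $N\to\infty$ by dominated convergence. Fix $N$ so that $\cM[\psi]<0$ on $\om$. Since $p>1$, Proposition \ref{p-basic}(ii) gives $\cM[\psi]<C^{p-1}\beta\psi^p$ on $\bO$ for large $C$. We take $u_0:=C\psi$.
\end{proof}

\section{The assumptions: Counterexamples and the reducible case}\label{s-hyp}

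We now justify the wording of Theorem \ref{thm}, and then remove \eqref{h3}.

\subsection*{Case 1: $\om$ has empty interior}
Take $\Om=(0,1)$, $K\equiv1$ and $a\equiv1/2$, so that $k\equiv1$. For every nonempty compact $E\subset[0,1]$ we have $\mu_p(\cM_E)=1/2-|E|$. Indeed, the test function $1$ gives one inequality, and evaluating any test function at a minimum point gives the other.

For $\beta(x)=|x-1/2|$, Theorem \ref{thm} yields a solution although $-\sup_\om a<0$. So the term $k$, which is missing from the convention as printed in \cite[Theorem 1.1]{C13}, has to be restored.

Now let $\beta$ be the distance to a Cantor set $\om\subset(0,1)$ of measure $3/4$. Then $\mu_p(\cM)<0<-\sup_\om(a-k)$. A positive bounded solution would satisfy $u=2\int_\Om u$ on $\om$, hence $\int_\Om u\ge\frac32\int_\Om u$, which is impossible. So even with $k$ restored, the convention cannot be applied to all nowhere dense refuges.

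\subsection*{Case 2: $\beta\equiv0$}
Here $\om=\bO$ and \eqref{cond} never holds. Yet for $K\equiv1$ and $a\equiv0$ every positive constant is a solution.

\subsection*{Case 3: \eqref{h3} fails}
Let $A\ne\bO$ be autonomous. It is open and closed in $\bO$, so we can choose a continuous $a$ with $b=-\|\cK\|-1$ on $A$ and $b=1$ elsewhere. Let $\beta(x)=|x-x_0|$ with $x_0\in A\cap\Om$. Then $\mu_p(\cM)\le-1$ and $\mu_p(\cM_\om)=-b(x_0)>0$, so \eqref{cond} holds. A positive bounded solution $u$ would belong to $P$, since Proposition \ref{p-reg} does not use \eqref{h3}. At a maximum point of $u$ over $A$ we would then have $0\le\beta u^p=\cM[u]<0$. Thus \eqref{h3} is necessary for the criterion to be valid for all coefficients.

The proof of Section \ref{s-iff} also gives the criterion that is correct in this situation.

\begin{theorem}
Assume \eqref{h1}--\eqref{h2}, and that $\om$ contains no autonomous set. Then \eqref{eq} has at most one positive bounded continuous solution. It has one if and only if $\mu_p(\cM_A)<0<\mu_p(\cM_\om)$ for every autonomous set $A$.
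\end{theorem}

\begin{proof}
Assumption \eqref{h3} was used only in Proposition \ref{p-basic}(i). Without it, the conclusion is that the zero set is empty or autonomous. We applied this to $h$, to $w=\tau v-u$, and to $u=\lim u_j$.

The zero sets of $h$ and $w$ lie in $\om$, so they are empty. This gives uniqueness, \eqref{plus} and \eqref{minus} as before. On an autonomous set $A$ the operators $\cM_A$ and $\cM$ agree, so the comparison with $Cu+h$ can be made on $A$ and yields $\mu_p(\cM_A)<0$.

Finally, if the zero set $A$ of $u=\lim u_j$ were nonempty, it would be autonomous. Testing on $A$ as in \eqref{lower} would give $\max_A\beta u_j^{p-1}\ge-\mu_p(\cM_A)>0$ for all $j$, whereas $u_j\to0$ uniformly on $A$. Hence $u\in P$, and $u$ is a solution.
\end{proof}

\end{document}
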